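\documentclass[a4paper,UKenglish,thm-restate]{lipics-v2021}
\usepackage{booktabs}
\nolinenumbers
\hideLIPIcs

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathcal{T}}
\newcommand{\C}{\mathcal{C}}
\theoremstyle{plain}
\newtheorem{fact}[theorem]{Fact}

\title{A Short Proof for Space Efficient Two-Point Shortest Path Queries in a Polygonal Domain}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{A Short Proof for Two-Point Shortest Path Queries}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Computational geometry}
\keywords{data structure, polygonal domain, geodesic distance, random sampling}

\begin{document}
\maketitle

\begin{abstract}
De Berg, Miltzow, and Staals showed that two-point shortest path queries in a polygonal domain with $n$ vertices can be answered in $O(\log n)$ time using $O(n^{10+\eps})$ space, or in $O(\log^2 n)$ time using $O(n^{9+\eps})$ space. The first bound rests on vertical decompositions in five dimensions, and the second on polynomial partitioning. We give a short proof that needs neither. It yields a single data structure with $O(n^{9+\eps})$ space and expected preprocessing time and $O(\log n)$ query time, and hence both bounds at once. The key step moves one query point along a ray, which reduces the search for the best path to a problem in three dimensions.
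\end{abstract}

\section{Introduction}

Let $P$ be a polygonal domain with $n$ vertices: a closed, connected polygonal region that may have holes. For $s,t\in P$, the \emph{geodesic distance} $d(s,t)$ is the length of a shortest path from $s$ to $t$ that stays in $P$. The \textsc{Two-Point-Shortest-Path} problem asks for a data structure that returns $d(s,t)$ for any query pair $s,t\in P$.

\subparagraph{Motivation.}
A robot in a warehouse faces the same shelves on every trip, but its start and destination keep changing. Two-point queries model this situation. They also serve as a subroutine, for instance for the geodesic diameter~\cite{BKO}. The best known space bounds are large, and their proofs depend on deep results about arrangements of algebraic surfaces. Our aim is to show that much less is needed.

\subsection{Related work}

Without holes, linear space and $O(\log n)$ query time suffice~\cite{GH}. The same holds with holes if $s$ is fixed in advance~\cite{HS}. Table~\ref{tab:results} lists the bounds for the general problem.

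\begin{table}[ht]
\centering
\begin{tabular}{lllll}
\toprule
Year & Paper & Space & Query & Comments\\
\midrule
1999 & \cite{CM} & $n^{11}$ & $\log n$ & \\
1999 & \cite{CM} & $n^{10}\log n$ & $\log^2 n$ & \\
2023 & \cite{BMS} & $n^{10+\eps}$ & $\log n$ & vertical decomposition in $\R^5$\\
2023 & \cite{BMS} & $n^{9+\eps}$ & $\log^2 n$ & polynomial partitioning in $\R^5$\\
 & here & $n^{9+\eps}$ & $\log n$ & vertical decomposition in $\R^3$\\
\bottomrule
\end{tabular}
\caption{Asymptotic bounds for exact two-point queries with polylogarithmic query time.}
\label{tab:results}
\end{table}

Chiang and Mitchell~\cite{CM} observed that a query amounts to minimizing $n$ functions, one for each vertex, which can be read off from shortest path maps. De Berg, Miltzow, and Staals~\cite{BMS}, whose work is closest to ours, applied a two-level cutting tree to the regions of these maps. This reduces a query to a few searches in lower envelopes of four-variate functions. For those searches they invoke either Koltun's bound on vertical decompositions~\cite{Koltun} or the ray-shooting structure of Agarwal, Aronov, Ezra, and Zahl~\cite{AAEZ}.

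Recently, Wang~\cite{Wang} improved the case in which one query point lies on the boundary. His bounds for the general case depend on the size of the shortest path map equivalence decomposition. With the best known bound on that size, they match those of~\cite{CM}.

\subsection{Results}

\begin{restatable}[Main Theorem]{theorem}{main}
\label{thm:main}
Let $\eps>0$ be a constant. A polygonal domain with $n$ vertices can be preprocessed in $O(n^{9+\eps})$ expected time into a data structure of size $O(n^{9+\eps})$ that answers two-point shortest path queries in $O(\log n)$ time.
\end{restatable}

The space and query bounds hold in the worst case, so Theorem~\ref{thm:main} implies both parts of the main theorem of~\cite{BMS}. As usual, we work on a real RAM that handles polynomials of constant degree in constantly many variables exactly and in constant time. We make no general position assumption.

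\subsection{Discussion}

\subparagraph{What becomes simpler.}
We use no lemma of~\cite{BMS}, and we build the lower envelope structure ourselves. Four classical results are taken as given (Facts~\ref{fact:vis}, \ref{fact:spm}, \ref{fact:cells} and~\ref{fact:net}): a visibility test, shortest path maps, cell decompositions in at most three dimensions, and the $\eps$-net theorem. We do not need~\cite{Koltun} or~\cite{AAEZ}, cuttings of optimal size, relevant pairs of regions, or a second level of cutting trees. One inequality replaces the separate analyses of large and small subproblems.

\subparagraph{Sources of the ideas.}
The idea of applying cuttings to the shortest path maps comes from~\cite{BMS}. A remark there mentions that one could use a single tree with an envelope structure for every pair of nodes, and Section~\ref{sec:main} carries out a version of this. Search trees built by random sampling go back to Clarkson~\cite{Cl87}. Section~\ref{sec:env} is modelled on his nearest neighbour structure~\cite{Cl88}, which splits each Voronoi cell of a sample into cones from its site. Agarwal, Katz, and Sharir~\cite{AKS} likewise use polar coordinates around a site, for general metrics in $\R^3$. Our contribution is to apply this radial view to just one of the two query points, in a form that needs no case analysis.

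\subsection{Organization}

Section~\ref{sec:overview} sketches the argument. Sections~\ref{sec:decomp} and~\ref{sec:cuttings} collect the standard tools. Section~\ref{sec:env} treats lower envelopes, and Section~\ref{sec:main} proves Theorem~\ref{thm:main}.

\section{Proof Overview}
\label{sec:overview}

Unless $s$ sees $t$, we must minimize $d(s,v)+d(v,t)$ over all vertices $v$. In this sketch we ignore factors of $n^\eps$.

\subparagraph{Lower envelope.}
Once we know which regions of the shortest path map of $v$ contain $s$ and $t$, the term for $v$ has the form $\|s-u\|+c+\|t-w\|$. To find the smallest of $m$ such functions we sample $r$ of them, and recurse on those that may beat the best sampled function $f$. Along a ray from the point $w$ of $f$, no function grows faster than $f$. So it suffices to know $f$, the first sampled function $g$ that overtakes $f$ along the ray through $t$, and approximately the three remaining parameters: $s$ and the direction of the ray. This gives $r^2\cdot r^3$ subproblems of size $m/r$, and hence $m^5$ space.

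\subparagraph{Cutting tree.}
The $n$ maps have $N=O(n^2)$ regions in total. A cutting tree locates $s$ and $t$ among them with increasing precision. At a level where each cell is crossed by $K$ regions, there are $(N/K)^4$ pairs of cells. For each pair, only $O(\min\{n,K\})$ vertices have their two regions determined for the first time, and we store their lower envelope. Since $\min\{n,K\}^5\le nK^4$, the level costs $nN^4=O(n^9)$. Using constantly many levels keeps the query time logarithmic.

\subsection{Conclusion}

\subparagraph{Improving the space bound.}
For fixed $f$, our construction in effect decomposes the minimization diagram of $r$ trivariate functions, namely the distances at which $f$ is overtaken. It spends about $r^4$ cells on this. Agarwal, Ezra, and Sharir~\cite{AES} give a near-cubic bound for such decompositions. This suggests $O(n^{8+\eps})$ space, a target named in~\cite{BMS}. Their proof is written for functions in general position, which ours are not. We have not checked that extension and do not claim the smaller bound.

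\section{Decomposing the distance computation}
\label{sec:decomp}

\begin{fact}[Visibility complex~\cite{PV}]
\label{fact:vis}
After $O(n^2\log n)$ preprocessing time, and with $O(n^2)$ space, one can test in $O(\log n)$ time whether a query segment $st$ lies in $P$.
\end{fact}

If the segment lies in $P$, then $d(s,t)=\|s-t\|$. Otherwise a shortest path bends at a vertex. Writing $V$ for the set of vertices, the triangle inequality then gives
\begin{equation}
\label{eq:min}
d(s,t)=\min_{v\in V}\,\bigl(d(s,v)+d(v,t)\bigr).
\end{equation}

A subset of $\R^D$ has \emph{constant complexity} if it is defined by a Boolean combination of $O(1)$ polynomial inequalities of degree $O(1)$. These implicit constants are absolute. In particular, they never depend on the sample size $r$ used below. By quantifier elimination, a set defined by a first-order formula of bounded size over the reals has constant complexity.

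\begin{fact}[Shortest path maps~\cite{HS}]
\label{fact:spm}
For each $v\in V$ one can compute, in $O(n\log n)$ time, $O(n)$ regions of constant complexity whose union is $P$. Each region $S$ comes with a vertex $a_S$ and the value $d(v,a_S)$, and $d(v,p)=d(v,a_S)+\|p-a_S\|$ for all $p\in S$.
\end{fact}

The regions arise by joining the corners of each face of the shortest path map of $v$ to the apex of that face. We say that $v$ \emph{owns} them. Let $\T$ be the multiset of the regions of all vertices, and let $N=|\T|=O(n^2)$.

A \emph{path function} is a function on $\R^2\times\R^2$ of the form
\[
f(s,t)=\|s-u_f\|+c_f+\|t-w_f\|,\qquad u_f,w_f\in\R^2,\ c_f\in\R .
\]
If $v$ owns $S$ and $T$, then for all $s\in S$ and $t\in T$ we have
\begin{equation}
\label{eq:path}
d(s,v)+d(v,t)=\|s-a_S\|+\bigl(d(v,a_S)+d(v,a_T)\bigr)+\|t-a_T\|,
\end{equation}
and the right-hand side is a path function.

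\section{Cuttings}
\label{sec:cuttings}

\subsection{Cells and samples}

A set \emph{crosses} a set $\tau$ if it intersects $\tau$ but does not contain $\tau$.

\begin{fact}[Chazelle, Edelsbrunner, Guibas, and Sharir~\cite{CEGS}; see also~\cite{AM,SA}]
\label{fact:cells}
Let $D\in\{2,3\}$ and $\delta>0$. Given $r$ sets of constant complexity in $\R^D$, one can compute a partition of $\R^D$ into $O(r^{D+\delta})$ \emph{cells} of constant complexity, such that none of the sets crosses any cell.
\end{fact}

This is the vertical decomposition of the defining polynomials, and its cells may have any dimension. We use it only for constant $r$, so the computation takes constant time.

\begin{fact}[$\eps$-net theorem~\cite{HW}; see {\cite[Chapter~10]{Mat}}]
\label{fact:net}
Fix a first-order formula $\Phi(x,y)$ over the reals, where $x$ and $y$ are tuples of variables. For a finite multiset $X$ of values of $x$, call each set $\{x\in X:\Phi(x,y)\}$ a \emph{range}. There is a constant $c$, depending only on $\Phi$, with the following property for every $r\ge2$. With probability at least $1/2$, a sample of $r$ independent uniform elements of $X$ meets every range of size more than $|X|/b$, where $b=r/(c\log r)$.
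\end{fact}

Path functions and sets of constant complexity are described by $O(1)$ real numbers, so they can play the roles of $x$ and $y$.

\subsection{Cuttings in the plane}

The next lemma is standard~\cite{Cl87,AM}. We include its proof, since Section~\ref{sec:env} follows the same pattern.

\begin{lemma}
\label{lem:cut}
For every $\delta>0$ there is a constant $b\ge2$ such that the following holds. Given a multiset $\C$ of planar sets of constant complexity, we can partition the plane, in $O(1+|\C|)$ expected time, into at most $b^{2+\delta}$ cells of constant complexity, each crossed by at most $|\C|/b$ members of $\C$.
\end{lemma}

\begin{proof}
If $\C$ is empty, use one cell. Otherwise sample $r$ members of $\C$ and apply Fact~\ref{fact:cells} to them, obtaining $O(r^{2+\delta/2})$ cells. With $b=r/(c\log r)$ and $r$ a large enough constant, this is at most $b^{2+\delta}$, and $b\geq 2$. The members of $\C$ that cross a cell form a range that the sample misses. By Fact~\ref{fact:net}, with probability at least $1/2$ all these ranges have size at most $|\C|/b$. We check this in $O(|\C|)$ time and resample until it holds.
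\end{proof}

\section{A data structure when the regions are given}
\label{sec:env}

Let $F$ be a multiset of $m\ge1$ path functions. We want to evaluate $\min_{f\in F}f(s,t)$ at any query $(s,t)\in\R^2\times\R^2$. The following lemma is the heart of the proof.

\begin{lemma}
\label{lem:step}
For every $\delta>0$ there is a constant $b\ge2$ such that the following holds. In $O(m)$ expected time we can compute at most $b^{5+\delta}$ sublists of $F$, each of size at most $m/b$, and a search structure of constant size. Given $(s,t)$, the structure returns in $O(1)$ time a function $f\in F$ and a sublist that contains every $h\in F$ with $h(s,t)<f(s,t)$.
\end{lemma}

\begin{proof}
To parametrize directions, fix a piecewise linear map $e\colon\R\to\R^2$ with $O(1)$ pieces whose image is the boundary of $[-1,1]^2$. For $f,h\in F$ and $(s,z)\in\R^2\times\R$, let
\[
I_{fh}(s,z)=\bigl\{\lambda\ge0 : f(s,\,w_f+\lambda e(z))\le h(s,\,w_f+\lambda e(z))\bigr\}.
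\]
Suppose that $t$ moves a distance $x$ outwards along a ray from $w_f$. Then $f(s,t)$ grows by exactly $x$, and $h(s,t)$ grows by at most $x$. Hence $I_{fh}(s,z)$ is an initial segment of $[0,\infty)$, possibly empty or unbounded. In particular,
\begin{equation}
\label{eq:chain}
\text{for fixed $f,s,z$, the sets $I_{fh}(s,z)$, $h\in F$, are totally ordered by inclusion.}
\end{equation}
For $f,g,h\in F$, not necessarily distinct, define
\[
K_{fgh}=\bigl\{(s,z)\in\R^3 : I_{fg}(s,z)\not\subseteq I_{fh}(s,z)\bigr\}.
\]
This set is given by a first-order formula of bounded size, so it has constant complexity.

\subparagraph{Construction.}
Draw a sample $R$ of $r$ functions from $F$. For each ordered pair $(f,g)\in R\times R$, apply Fact~\ref{fact:cells} to the sets $K_{fgh}$ with $h\in R$. For each resulting cell $\tau\subseteq\R^3$, form the list
\[
L(f,g,\tau)=\{h\in F: K_{fgh}\cap\tau\ne\emptyset\},
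\]
and \emph{keep} it if it contains no member of $R$. The search structure consists of $R$ and the decompositions, with pointers to the kept lists.

There are $O(r^2\cdot r^{3+\delta/2})$ lists. With $b=r/(c\log r)$ and $r$ a large enough constant, this is at most $b^{5+\delta}$, and $b\ge 2$. Every kept list is a range, with parameters $f,g,\tau$, that $R$ misses. By Fact~\ref{fact:net}, with probability at least $1/2$ all kept lists have size at most $m/b$. One attempt takes $O(m)$ time, and we resample until it succeeds.

\subparagraph{Querying.}
Given $(s,t)$, choose $f\in R$ with the smallest value $f(s,t)$, and write $t=w_f+\lambda_0e(z)$ with $\lambda_0\ge0$. By~\eqref{eq:chain} we can choose $g\in R$ such that $I_{fg}(s,z)\subseteq I_{fh}(s,z)$ for all $h\in R$. Let $\tau$ be the cell that contains $(s,z)$ in the decomposition for $(f,g)$. Return $f$ and $L(f,g,\tau)$. All of this takes $O(1)$ time by brute force.

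The returned list was kept. Indeed, for $h\in R$ the choice of $g$ gives $(s,z)\notin K_{fgh}$. Since $K_{fgh}$ does not cross $\tau$, it is disjoint from $\tau$.

Finally, let $h\in F$ satisfy $h(s,t)<f(s,t)$. Then $\lambda_0\notin I_{fh}(s,z)$, whereas $\lambda_0\in I_{fg}(s,z)$ by the choice of $f$. So $(s,z)\in K_{fgh}\cap\tau$, and $h\in L(f,g,\tau)$.
\end{proof}

\begin{lemma}
\label{lem:env}
For every $\delta>0$ we can store $F$ in $O(m^{5+\delta})$ space and expected time, so that a function that is smallest at a query $(s,t)$ can be found in $O(1+\log m)$ time.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:step} to $F$, and recursively to every nonempty sublist. At depth $i$ there are at most $b^{(5+\delta)i}$ lists, each of size at most $m/b^i$. The space and the expected time are therefore
\[
O\Bigl(\sum_{0\le i\le\log_b m}b^{(5+\delta)i}\cdot m/b^i\Bigr)=O(m^{5+\delta}).
\]
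A query obtains a function $f$ and a sublist. Either $f$ is a smallest function at $(s,t)$, or the sublist contains one. So we recurse on the sublist, if it is nonempty, and return the better of the two candidates. Each level takes $O(1)$ time.
\end{proof}

\section{A two-point shortest path data structure}
\label{sec:main}

Fix an integer $k\ge13/\eps$, set $\delta=1/k$, and take $b$ from Lemma~\ref{lem:cut}. Let $\ell$ be the least integer with $b^{k\ell}>N$, and put $\rho=b^\ell$. Then
\[
\ell=O(\log n),\qquad N<\rho^k=O(N),\qquad \rho=O(N^\delta).
\]

\subparagraph{The cutting tree.}
We build a tree of height $k\ell$ in which every node $\mu$ has a cell and a list $\C_\mu$ of regions. The root has cell $\R^2$ and list $\T$. The children of $\mu$ correspond to the cells that Lemma~\ref{lem:cut} gives for $\C_\mu$. We do not clip them to the cell of $\mu$. The list of a child consists of the members of $\C_\mu$ that cross its cell.

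A point $p$ descends from the root by always moving to the child whose cell contains $p$. We say that $p$ \emph{reaches} the nodes on this path. For $0\le j\le k$, the nodes at depth $j\ell$ form \emph{tier} $j$. This tier has at most $\rho^{(2+\delta)j}$ nodes, and their lists have size at most $N/\rho^j$. In particular, the lists in tier $k$ are empty.

A vertex $v$ is \emph{pending} at $\mu$ if it owns a region in $\C_\mu$, and \emph{settled} otherwise. Along a path from the root to a leaf, every vertex starts out pending, becomes settled, and stays settled.

Each node also \emph{records} at most one region per vertex. The root records nothing, and a child inherits the records of its parent $\mu$. In addition, if a region $S\in\C_\mu$ contains the cell of the child, then the child records $S$ for the owner of $S$, replacing any previous record.

\begin{lemma}
\label{lem:record}
If $p\in P$ reaches $\mu$ and $v$ is settled at $\mu$, then $\mu$ has a record for $v$, and the recorded region contains $p$.
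\end{lemma}

\begin{proof}
Some region $S$ owned by $v$ contains $p$. It is in the list of the root but not in $\C_\mu$. Consider the first node on the path to $\mu$ whose list omits $S$. The region $S$ meets the cell of that node in $p$ and does not cross it, so it contains the cell. Thus $v$ has a record from that node onwards. Every region recorded at $\mu$ contains the cell of a node on the path, and hence contains $p$.
\end{proof}

\subparagraph{The envelopes.}
Let $\mu,\nu$ be an ordered pair of nodes in the same tier $j\ge1$, possibly equal, and let $\mu',\nu'$ be their ancestors in tier $j-1$. Define $V(\mu,\nu)$ as the set of vertices that are settled at both $\mu$ and $\nu$, but pending at $\mu'$ or at $\nu'$. Each of them owns a region in $\C_{\mu'}$ or $\C_{\nu'}$, so
\begin{equation}
\label{eq:size}
|V(\mu,\nu)|\le\min\{n,\;2N/\rho^{j-1}\}.
\end{equation}
For each $v\in V(\mu,\nu)$ with a record $S$ at $\mu$ and a record $T$ at $\nu$, take the path function in~\eqref{eq:path}. We store these functions, if there are any, in the structure of Lemma~\ref{lem:env}. For each tier, a two-dimensional array indexed by $(\mu,\nu)$ points to these structures.

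\subparagraph{Query analysis.}
Given $s,t\in P$, we return $\|s-t\|$ if the segment $st$ lies in $P$. Otherwise we let $s$ and $t$ descend the tree, and denote by $\mu_j$ and $\nu_j$ the nodes they reach in tier $j$. For $j=1,\dots,k$ we query the structure of $(\mu_j,\nu_j)$ with $(s,t)$, and we return the smallest value found.

Each vertex $v$ belongs to exactly one set $V(\mu_j,\nu_j)$, namely for the first $j$ at which it is settled at both nodes. By Lemma~\ref{lem:record}, its two records exist and contain $s$ and $t$, respectively. By~\eqref{eq:path}, its function has the value $d(s,v)+d(v,t)$. So the answer is $d(s,t)$ by~\eqref{eq:min}.

The tree has constant degree and height $O(\log n)$, so the two descents take $O(\log n)$ time. The visibility test and the $k=O(1)$ envelope queries take $O(\log n)$ time as well.

\subparagraph{Space and preprocessing time analysis.}
For a pair in tier $j$, we find $V(\mu,\nu)$ and its functions in $O(n)$ time. By~\eqref{eq:size},
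\[
|V(\mu,\nu)|^{5+\delta}\le n^{1+\delta}\,(2N/\rho^{j-1})^4 .
\]
The right-hand side is $\Omega(n)$, because $\rho^{j-1}=O(N)$. By Lemma~\ref{lem:env}, it therefore bounds the space and the expected time for the pair, up to a constant factor. Tier $j$ has at most $\rho^{(4+2\delta)j}$ pairs, and $\delta j\le1$. Its total cost is thus
\[
O\bigl(\rho^{(4+2\delta)j}\cdot n^{1+\delta}N^4\rho^{-4(j-1)}\bigr)
=O\bigl(n^{1+\delta}N^4\rho^{6}\bigr)
=O\bigl(n^{1+\delta}N^{4+6\delta}\bigr)
=O\bigl(n^{9+13\delta}\bigr).
\]

\subparagraph{Putting everything together.}
The tree has $O(\rho^{(2+\delta)k})=O(N^{2+\delta})$ nodes. Each takes $O(N)$ space and expected time, including its records and its set of pending vertices, for a total of $O(n^{6+2\delta})$. Facts~\ref{fact:vis} and~\ref{fact:spm} add $O(n^2\log n)$. The $k$ tiers of envelopes dominate, and $13\delta\le\eps$. We resample until all size bounds hold, so only the preprocessing time is random. This proves the theorem.

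\main*

\subparagraph{Remark.}
When $s$ does not see $t$, the query also identifies a vertex $v$ on a shortest path, together with the apices $a_S$ and $a_T$ of its two records. If we store the shortest path tree of every vertex, we can report the path in time proportional to its number of edges.

\end{document}
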